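\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\radE}{\mathrm{radEnd}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\T}{\mathcal T}
\newcommand{\Tb}{\overline{\mathcal T}}
\newcommand{\F}{\mathcal F}
\newcommand{\wh}{\widehat}

\title[Dense orbits on radical endomorphisms]{Dense orbits on radical endomorphisms for arbitrary acyclic quivers}
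\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jensen and Su proved that $\Aut\,P$ has a dense orbit on the radical endomorphisms of every projective representation $P$ of a connected acyclic quiver $Q$ exactly when $Q$ is Dynkin. We determine all pairs $(Q,P)$ with a dense orbit. The criterion is a numerical recursion, valid for every acyclic quiver and in every characteristic. For Euclidean quivers over $\mathbb C$ we give a piecewise linear formula for the codimension of a general orbit. We also answer the question of Jensen and Su on generic equivalence with quiver representations: it holds for all Euclidean quivers, and fails for a wild quiver with four vertices.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $k$ and a finite acyclic quiver $Q$, and write $A=kQ$. For $d\in\N^{Q_0}$ put $P(d)=\bigoplus_iP_i^{d_i}$, where $P_i$ is the indecomposable projective representation at $i$. The group $\Aut_AP(d)$ acts by conjugation on the radical
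$$R(d)=\radE_AP(d)$$
of the endomorphism ring. Let $\mu(d)$ be the codimension of a general orbit. We ask for which $Q$ and $d$ there is a dense orbit, that is, $\mu(d)=0$.

For linearly oriented type $\mathbb A$ a dense orbit always exists by Richardson's theorem \cite{Ri}, and it was constructed by Br\"ustle, Hille, Ringel and R\"ohrle \cite{BHRR}. Jensen, Su and Yu \cite{JSY} treated the other orientations, which correspond to seaweed Lie algebras; see \cite{JS2} for seaweeds of the other classical types. Jensen and Su \cite{JS} proved that a connected quiver has $\mu(d)=0$ for all $d$ if and only if it is Dynkin. For certain quivers obtained by attaching one vertex to a quiver of type $\mathbb A$, some of them tame or wild, they showed case by case that $R(d)$ is \emph{generically equivalent} to a representation space of a quiver with the same underlying graph as $Q$. They left open whether this is so for every $Q$ \cite[Section 1.2]{JS}.

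We decide the existence of a dense orbit for every pair $(Q,d)$. For $x\in\Z^{Q_0}$ put $\hat x_i=\sum_{j\to i}x_j$, the sum being over the arrows ending at $i$. The Euler form and the Tits form of $Q$ are
$$\langle x,y\rangle=\sum_i(x_i-\hat x_i)y_i,\qquad q(x)=\langle x,x\rangle .$$
A \emph{type} of dimension $x$ is a pair $z=(x,p)$ of vectors in $\N^{Q_0}$ with $p_i\le\min(x_i,\hat x_i)$ for all $i$. We put $\bar p_i=\min(x_i,\hat x_i)-p_i$ and $\varepsilon_i=x_i-\hat x_i$, and write $[n]_+=\max(n,0)$. For types $z'=(x',p')$ and $z''=(x'',p'')$ define
\begin{gather*}
z'*z''=(x'+x'',p),\qquad p_i=p'_i+p''_i+\min([-\varepsilon'_i]_+,[\varepsilon''_i]_+),\\
\chi(z',z'')=\sum_i\big(p'_i\varepsilon''_i+\varepsilon'_i\bar p''_i+[\varepsilon'_i]_+[\varepsilon''_i]_+\big).
\end{gather*}
The following definition depends on $d$, and is recursive in $\sum_ix_i$.

\begin{definition}
A \emph{splitting} of a non-zero type $z$ is an expression $z=z'*z''$ in which $z'$ and $z''$ are non-zero pure types with
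$$\langle x',d\rangle>0\ge\langle x'',d\rangle\quad\text{and}\quad\chi(z',z'')=0 .$$
The type $z$ is \emph{pure} if it has no splitting.
\end{definition}

To $d$ we attach the type $z(d)=(r,p)$ given, starting from the sources of $Q$, by
$$r_i=\max(d_i,\hat r_i),\qquad p_i=\min(d_i,\hat r_i).$$

Types have a geometric meaning. A representation $M$ of the double quiver of $Q$ consists of spaces $M_i$ and maps
$$a_i:\wh M_i\to M_i,\qquad b_i:M_i\to\wh M_i,\qquad\text{where }\wh M_i=\bigoplus_{j\to i}M_j .$$
Let $\Lambda_z$ be the variety of those of dimension vector $x$ with $a_ib_i=0$, $b_ia_i=0$, $\rank b_i=p_i$ and $\rank a_i=\bar p_i$. Its closure is an irreducible component of Lusztig's nilpotent variety \cite{Lu}.

\begin{theorem}\label{main}
Let $Q$ be any acyclic quiver and let $d\ne0$. The following are equivalent.
\begin{itemize}
\item[(i)] $\Aut_AP(d)$ has a dense orbit in $\radE_AP(d)$.
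\item[(ii)] $\Gl(r)$ has a dense orbit in $\Lambda_{z(d)}$.
\item[(iii)] The type $z(d)$ is pure.
\end{itemize}
If they fail, then $z(d)$ has a unique splitting $z'*z''$, and the dimension $\beta$ of $z''$ satisfies
$$q(\beta)=\langle\beta,d\rangle\le0\quad\text{and}\quad\mu(d)\ge1-q(\beta).$$
\end{theorem}

If $Q$ is Dynkin then $q$ is positive definite, so there is no such $\beta$. This recovers the existence theorem of \cite{JS}, in every characteristic and without case analysis. Some recursion is to be expected in general. If $Q$ has no path of length two, then $R(d)=\Rep(Q^{op},d)$, and already there the standard numerical description of general representations is recursive \cite{Sch}.

For a type $z$, let $\Gamma_z$ be the finite set of dimension vectors of the non-zero proper quotients of a general module in $\Lambda_z$. It does not depend on $d$.

\begin{theorem}\label{tame}
Let $k=\mathbb C$ and let $Q$ be Euclidean, with minimal imaginary root $\delta$.
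\begin{itemize}
\item[(1)] If $\langle\delta,d\rangle\ne0$, then $\mu(d)=0$. If $\langle\delta,d\rangle=0$, then
$$\mu(d)=\sum_z\Big[\min_{\gamma\in\Gamma_z}\langle\gamma,d\rangle\Big]_+,$$
where $z$ runs over the finitely many types of dimension $\delta$. When $\mu(d)>0$, the vector $\beta$ in Theorem \ref{main} is $\mu(d)\delta$.
\item[(2)] For every $d$, the space $R(d)$ is generically equivalent to $\Rep(Q,\mu(d)\delta)$.
\end{itemize}
\end{theorem}

For wild quivers the question of Jensen and Su has a negative answer.

\begin{theorem}\label{wild}
Let $k=\mathbb C$, let $Q$ have one arrow $1\to2$, three arrows $2\to3$ and one arrow $3\to4$, and let $d=(1,1,1,1)$. Then $R(d)$ is not generically equivalent to $\Rep(Q',c)$ for any quiver $Q'$ with the same underlying graph as $Q$ and any $c$.
\end{theorem}

For wild quivers Theorem \ref{main} decides whether $\mu(d)$ vanishes, but we have no formula for its value when it does not.

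The proofs use the algebra $D$ of Hille and Vossieck \cite{HV}, as in \cite{JS}. We express rigidity through a numerical torsion class and then divide $D$ by a central nilpotent element. A reduction of this kind is known in $\tau$-tilting theory from Eisele, Janssens and Raedschelders \cite{EJR}. In our case the representation varieties of the quotient are products of varieties of circular complexes, so that all the dimensions needed can be computed vertex by vertex. The recursion is modelled on those of Schofield \cite{Sch} and Reineke \cite{Re} for quivers, and on the decomposition of components along torsion pairs by Baumann, Kamnitzer and Tingley \cite{BKT}. The operation $*$ is a form of generic extension; compare \cite{AL}.

Sections 1 and 2 contain the background on representation varieties, generic sections and $D$. Section 3 gives the criterion for rigidity, and Section 4 studies the varieties $\Lambda_z$. The three theorems are proved in Sections 5, 6 and 7.

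\section{Representation varieties and generic sections}

\subsection{Representation varieties}
All modules are finite dimensional. We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$. A \emph{brick} is a module with endomorphism ring $k$. A property holds for a \emph{general} point if it holds on a dense open set. We put $x\cdot y=\sum x_iy_i$ and $(x,y)=\langle x,y\rangle+\langle y,x\rangle$. Thus $\Gl(x)=\prod\Gl_{x_i}$ has dimension $x\cdot x$, and $\Rep(Q,x)$ has dimension $x\cdot\hat x=x\cdot x-q(x)$.

For modules over the preprojective algebra $\Pi$ of $Q$, Crawley-Boevey's formula \cite[Lemma 1]{CB2} states that
\begin{equation}\label{CB}
\ext_\Pi(M,L)=\hom(M,L)+\hom(L,M)-(\dimv M,\dimv L).
\end{equation}

Throughout we write
$$\theta(x)=\langle x,d\rangle,\qquad\theta(M)=\theta(\dimv M).$$
Among the representations of the double quiver, consider the classes
\begin{align*}
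\T&=\{M\mid\theta(L)>0\text{ for all non-zero quotients $L$ of }M\},\\
\Tb&=\{M\mid\theta(L)\ge0\text{ for all quotients $L$ of }M\},\\
\F&=\{M\mid\theta(L)\le0\text{ for all submodules $L$ of }M\}.
\end{align*}
By \cite[Section 3.1]{BKT}, the classes $\T$ and $\Tb$ are closed under quotients and extensions, and $(\T,\F)$ is a torsion pair. So $\Hom(\T,\F)=0$, and each $M$ has a unique submodule $M_\T\in\T$ whose quotient $M_\F$ lies in $\F$.

The modules in $\F$ with $\theta=0$ are called \emph{semistable}. They form an abelian subcategory. Its simple objects are the \emph{stable} modules, for which $\theta<0$ on all non-zero proper submodules \cite{Ki}. Stable modules are bricks. Having a submodule of a given dimension vector is a closed condition, so membership in each of these classes is an open condition.

\subsection{Generic sections}
Following \cite{JS}, by a $G$-space we mean an affine space on which a connected algebraic group $G$ acts regularly. The action need not be linear, and we use this freedom in Lemma \ref{section}.

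\begin{definition}[\cite{JS}]
An injective morphism $\phi:W\to V$ from an $H$-space to a $G$-space is a \emph{generic section} if
\begin{itemize}
\item[(1)] $\phi(W)$ is an affine subspace,
\item[(2)] $G\phi(W)$ is dense in $V$, and
\item[(3)] $G\phi(w)\cap\phi(W)=\phi(Hw)$ for general $w\in W$.
\end{itemize}
\emph{Generic equivalence} is the equivalence relation generated by generic sections.
\end{definition}

\begin{lemma}\label{invariant}
In generically equivalent spaces, general orbits have the same codimension.
\end{lemma}
\begin{proof}
Let $\phi:W\to V$ be a generic section. By Rosenlicht's theorem a dense $G$-stable open subset of $V$ has a geometric quotient $\pi$, with image $Y$ say. By (2), the map $\pi\phi$ is defined on a non-empty open set and is dominant. By (3), its fibre through a general point is an $H$-orbit. So both codimensions equal $\dim Y$.
\end{proof}

\begin{lemma}\label{section}
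Let $G$ act linearly on $V$, and suppose that some one-parameter subgroup $\lambda$ acts with positive weights only. Let $Y\subseteq k^m$ be dense and open, and let $\sigma:Y\to V$ be a morphism such that the points $\sigma(y)$ lie in pairwise distinct orbits, all of codimension $m$. Then $V$ is generically equivalent to $k^m$ with the trivial group.
\end{lemma}
\begin{proof}
The case $m=0$ is clear. In general $G\sigma(Y)$ is dense, by counting dimensions. Shrink $Y$ so that $Y=\{h\ne0\}$ for a polynomial $h$ and $\sigma$ does not vanish on $Y$. Replace $\sigma(y)$ by $\lambda(h(y)^n)\sigma(y)$ with $n$ large. Then $\sigma$ extends to a morphism on $k^m$ which is zero outside $Y$.

Let $G\times k^m$ act on $V\times k^m$ by
$$(g,u)(v,y)=\big(g(v+\sigma(y))-\sigma(y+u),\;y+u\big).$$
The orbits are the inverse images of the $G$-orbits under $(v,y)\mapsto v+\sigma(y)$. Hence $v\mapsto(v-\sigma(0),0)$ and $y\mapsto(0,y)$ are both generic sections.
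\end{proof}

Such a $\lambda$ exists for $\Rep(Q,c)$ and for $R(d)$. Choose integers $w_i$ which increase strictly along the arrows. In the first case scale the space at $i$ by $s^{w_i}$, and in the second scale $P_i^{d_i}$ by $s^{-w_i}$.

\section{The double quiver and $A$-projective modules}

The algebra $D$ of \cite{HV} (see also \cite[Section 2]{JS}) is the quotient of the path algebra of the double quiver by the relations
\begin{equation}\label{rel}
b_ia_i=\bigoplus_{j\to i}a_jb_j\qquad(i\in Q_0).
\end{equation}
It is finite dimensional, and its arrows generate a nilpotent ideal. The maps $t_i=a_ib_i$ define an endomorphism $t$ of every $D$-module, which commutes with all homomorphisms. It is nilpotent and vanishes at the sources of $Q$.

For an $A$-module $M=(M_i,a_i)$, the spaces $\wh M_i$ form an $A$-module $\wh M$, in which an arrow $j\to i$ acts by $a_j:\wh M_j\to M_j\subseteq\wh M_i$. The functor $M\mapsto\wh M$ is exact, and $a:\wh M\to M$ is a natural homomorphism with image $\rad M$. The relations \eqref{rel} say that a $D$-module is an $A$-module $M$ together with an $A$-homomorphism $b:M\to\wh M$.

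If $P$ is projective, then $a$ identifies $\wh P$ with $\rad P$. So $R(d)=\Hom_A(P(d),\rad P(d))$ is the space of $D$-module structures on $P(d)$, and the orbits are the isomorphism classes. We regard the points of $R(d)$ as $D$-modules. The next lemma is essentially contained in \cite[Section 3]{JS}.

\begin{lemma}\label{euler}
Let $X\in R(d)$ and $P=P(d)$. For every $D$-module $M$ there is a natural exact sequence
$$0\to\Hom_D(X,M)\to\Hom_A(P,M)\xrightarrow{\partial}\Hom_A(P,\wh M)\to\Ext^1_D(X,M)\to0,$$
where $\partial h=b_Mh-\wh hb_X$. Consequently $\Ext^1_D(X,-)$ preserves surjections,
$$\hom(X,M)-\ext_D(X,M)=\theta(M),$$
and the orbit of $X$ has codimension $\ext_D(X,X)$ in $R(d)$.
\end{lemma}
\begin{proof}
An extension of $X$ by $M$ splits over $A$, so it is given by the component $P\to\wh M$ of $b$. A change of the splitting changes this component by an element of the image of $\partial$. For the last claim, take $M=X$ and note that the stabiliser of $X$ is open in $\End_DX$.
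\end{proof}

So $X$ has a dense orbit if and only if it is \emph{rigid}, that is, $\Ext^1_D(X,X)=0$.

If $X$ and $W$ are given by radical endomorphisms $f$ and $g$ of projective modules, then $\Ext^1_D(X,W)$ is the space of radical maps modulo those of the form $gh-hf$. The duality $\Hom_A(-,A)$ preserves radical maps. It therefore gives a linear isomorphism $X\mapsto X^*$ from $R(d)$ to the corresponding space for $Q^{op}$, with
\begin{equation}\label{dual}
\Ext^1(X,W)\cong\Ext^1(W^*,X^*).
\end{equation}

\begin{lemma}\label{count}
\begin{itemize}
\item[]
\item[(1)] For a $D$-module $L$, the pairs $(X,\varphi)$ with $X\in R(d)$ and $\varphi:X\to L$ surjective form an affine bundle over the set of surjections in $\Hom_A(P(d),L)$. If there are any, they form a variety of dimension $\dim R(d)+\theta(L)$.
\item[(2)] Let $Y\subseteq\Rep(D,x)$ be constructible and $\Gl(x)$-stable, with $\dim Y<x\cdot x-\theta(x)$. Then a general $X\in R(d)$ has no quotient in $Y$. In particular, a fixed non-zero module $L$ with $\theta(L)\le0$ is not a quotient of a general $X$.
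\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $P=P(d)$. For a surjection $\varphi:P\to L$, the condition on $b_X$ is $\wh\varphi b_X=b_L\varphi$. The linear map $\Hom_A(P,\wh P)\to\Hom_A(P,\wh L)$ induced by $\wh\varphi$ is onto. So the total dimension is $\hom_A(P,L)+\dim R(d)-\hom_A(P,\wh L)$.

(2) The triples $(X,\varphi,L)$ with $L\in Y$ form a set of dimension at most $\dim R(d)+\theta(x)+\dim Y$. The group $\Gl(x)$ acts freely on the fibres of its projection to $R(d)$, so the image has dimension less than $\dim R(d)$. For the last claim, the orbit of $L$ has dimension less than $x\cdot x$.
\end{proof}

\section{A criterion for rigidity}

The next proof adapts a dimension count of Schofield \cite{Sch} and Crawley-Boevey \cite{CB1}. Results of this kind for arbitrary algebras are due to Fei \cite{Fei} and Asai and Iyama \cite{AI}.

\begin{lemma}\label{large}
Let $M$ be a $D$-module in $\Tb$. For all sufficiently large $N$, a general $W\in R(Nd)$ satisfies $\Ext^1_D(W,M)=0$. If $M\in\T$, then $M$ is moreover a quotient of $W$.
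\end{lemma}
\begin{proof}
Let $N>c=(\dim M)^2$. The submodules of $M$ of dimension vector $\gamma$ form a variety of dimension at most $c$. Apply Lemma \ref{count}(1) to $Nd$. For general $W$, the maps $W\to M$ whose image has dimension vector $\gamma$ form a set of dimension at most $N\theta(\gamma)+c$, and the surjections form a set of dimension at most $N\theta(M)$.

Suppose that $M\in\T$. Proper submodules have $\theta(\gamma)\le\theta(M)-1$, so the non-surjective maps form a set of dimension less than $N\theta(M)$. But $\hom(W,M)=N\theta(M)+\ext_D(W,M)$. Hence a general map is surjective and $\ext_D(W,M)=0$.

Suppose that $M$ is stable. Non-zero proper submodules have $\theta(\gamma)\le-1$, so they do not occur as images. By Lemma \ref{count}(2), neither does $M$. Thus $\ext_D(W,M)=\hom(W,M)=0$.

Finally, if $M\in\Tb$ then $M_\F$ is semistable, so $M$ is filtered by $M_\T$ and stable modules.
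\end{proof}

\begin{proposition}\label{rigid}
The space $R(d)$ has a dense orbit if and only if a general $X\in R(d)$ lies in $\T$.
\end{proposition}

A related characterisation of rigid weights, by compactness of $\T$, is given by Asai \cite{As}.

\begin{proof}
Let $X$ be rigid and let $L$ be a non-zero quotient. By Lemma \ref{euler} we have $\Ext^1_D(X,L)=0$, so $\theta(L)=\hom(X,L)>0$.

Conversely, let $X\in R(d)$ lie in $\T$ and let $N$ be large. Let $\Omega\subseteq R(Nd)\times R(Nd)$ consist of the pairs $(W,W')$ such that $\Ext^1_D(W,W')=0$ and $W'$ is a quotient of $W^N$. The first condition is open, and where it holds the spaces $\Hom_D(W^N,W')$ form a vector bundle. Hence $\Omega$ is open. By Lemma \ref{large} it contains a pair $(W,X^N)$.

By irreducibility there is a pair with both $(W,W')$ and $(W',W)$ in $\Omega$. Then $\Ext^1_D(W',W')$ is a quotient of $\Ext^1_D(W',W^N)=0$. So $R(Nd)$ contains a rigid module $W_N$ for every large $N$.

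The rigid modules $W_N^{N+1}$ and $W_{N+1}^N$ both lie in $R(N(N+1)d)$, so they are isomorphic. By the Krull--Schmidt theorem, $N$ divides the multiplicity of each indecomposable summand of $W_N$. Thus $W_N\cong X_0^N$ with $X_0\in R(d)$ rigid.
\end{proof}

Each $t^jX/t^{j+1}X$ is a quotient of $X/tX$. Therefore
\begin{equation}\label{modt}
X\in\T\iff X/tX\in\T,\qquad X\in\Tb\iff X/tX\in\Tb .
\end{equation}

\section{Modules annihilated by $t$}

Let $B$ be the quotient of $D$ whose modules are those with $t=0$. Its relations are $a_ib_i=0$ and $b_ia_i=0$. They imply the preprojective relations, so $B$ is also a quotient of $\Pi$. In particular $\ext_B\le\ext_\Pi$ for $B$-modules.

\subsection{Circular complexes}
A \emph{circular complex} $C$ is a pair of maps $a:U\to V$ and $b:V\to U$ with $ab=0$ and $ba=0$. Equivalently, it is a module over the preprojective algebra of type $\mathbb A_2$. There are four indecomposables. The complexes $C^a$ and $C^b$ have $U=V=k$ and $a=1$, respectively $b=1$; they are projective and injective. The simple complexes $C^+$ and $C^-$ are concentrated in $V$ and in $U$, respectively. Write
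$$C\cong(C^b)^p\oplus(C^a)^{\bar p}\oplus(C^+)^s\oplus(C^-)^u,\qquad\varepsilon=s-u=\dim V-\dim U,$$
so that $p=\rank b$ and $\bar p=\rank a$. The spaces of maps from $C^b$, $C^a$, $C^+$, $C^-$ to $C$ are $V$, $U$, $\ker b$, $\ker a$. Hence
\begin{equation}\label{localhom}
\hom(C',C'')-\dim U'\dim U''=p'\varepsilon''+\varepsilon'\bar p''+s's''.
\end{equation}
Taking $C'=C''=C$, we find that the $\Gl(U)\times\Gl(V)$-orbit of $C$ has dimension $\dim U\dim V-us$.

A $B$-module $M$ gives a circular complex $C_i=(\wh M_i,M_i,a_i,b_i)$ at each vertex. Each arrow of the double quiver occurs in exactly one of them. So $\Rep(B,x)$ is the product over $i$ of the varieties of circular complexes of dimension $(\hat x_i,x_i)$.

By a \emph{stratum} $\Sigma\subseteq\Rep(B,x)$ we mean a product of orbits in these factors. There are finitely many. Each is irreducible and $\Gl(x)$-stable, and
\begin{equation}\label{stratum}
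\dim\Sigma=x\cdot x-q(x)-\nu(\Sigma),\qquad\text{where }\nu(\Sigma)=\sum_iu_is_i\ge0 .
\end{equation}
The strata with $\nu=0$ are precisely the $\Lambda_z$. They are open in $\Rep(B,x)$, since ranks are lower semicontinuous and $\rank a_i+\rank b_i\le\min(x_i,\hat x_i)$.

\subsection{Extensions}
Let $\Sigma'\subseteq\Rep(B,x')$ and $\Sigma''\subseteq\Rep(B,x'')$ be strata, and let $x=x'+x''$. Put
$$\chi(\Sigma',\Sigma'')=\sum_i\big(\hom(C'_i,C''_i)-\hat x'_i\hat x''_i\big).$$
By \eqref{localhom} we have $\chi(\Lambda_{z'},\Lambda_{z''})=\chi(z',z'')$. Let $\Fil(\Sigma',\Sigma'')$ be the variety of pairs $(M,M')$, where $M\in\Rep(B,x)$ and $M'$ is a submodule belonging to $\Sigma'$ with $M/M'$ belonging to $\Sigma''$.

\begin{lemma}\label{fil}
\begin{itemize}
\item[]
\item[(1)] $\Fil(\Sigma',\Sigma'')$ is irreducible, of dimension
$$x\cdot x-q(x)+\chi(\Sigma',\Sigma'')-\nu(\Sigma')-\nu(\Sigma'').$$
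\item[(2)] $\chi(\Sigma',\Sigma'')\le\hom(M',M'')$ for all $M'\in\Sigma'$ and $M''\in\Sigma''$.
\item[(3)] A general point of $\Fil(\Lambda_{z'},\Lambda_{z''})$ has $M\in\Lambda_{z'*z''}$.
\end{itemize}
\end{lemma}
\begin{proof}
For $M'\in\Sigma'$ and $M''\in\Sigma''$, let $Z$ be the vector space of block triangular $B$-module structures on $M'\oplus M''$ with submodule $M'$ and quotient $M''$. This is the usual space of cocycles, so
\begin{equation}\label{Z1}
\dim Z=x'\cdot x''-\hom(M'',M')+\ext_B(M'',M').
\end{equation}
It is also the product of the corresponding spaces $Z_i$ for the complexes $C'_i$ and $C''_i$. The analogue of \eqref{Z1} for these, together with \eqref{CB} in type $\mathbb A_2$, gives
$$\dim Z_i=\hom(C'_i,C''_i)-\hat x'_i\hat x''_i-x'_ix''_i+\hat x'_ix''_i+x'_i\hat x''_i .$$
Summing over $i$, we obtain
\begin{equation}\label{Z2}
\dim Z=x'\cdot x''-(x',x'')+\chi(\Sigma',\Sigma'').
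\end{equation}
Now (2) follows by comparing \eqref{Z1} and \eqref{Z2}, using $\ext_B\le\ext_\Pi$ and \eqref{CB}.

By \eqref{Z2} the spaces $Z$ form a vector bundle over $\Sigma'\times\Sigma''$. The variety $\Fil(\Sigma',\Sigma'')$ is a homogeneous bundle over a product of Grassmannians of dimension $x'\cdot x''$, with this vector bundle as fibre. With \eqref{stratum} this proves (1).

For (3) we work at one vertex. The summands $C^a$ and $C^b$ split off from any extension. What remains of $C'_i$ is a multiple of a single simple complex, and likewise for $C''_i$. If $\varepsilon'_i<0<\varepsilon''_i$, an extension of these is an arbitrary map $b:k^{\varepsilon''_i}\to k^{-\varepsilon'_i}$. If $\varepsilon''_i<0<\varepsilon'_i$, it is an arbitrary map $a:k^{-\varepsilon''_i}\to k^{\varepsilon'_i}$. In the other cases it splits. A general map has maximal rank, which gives (3).
\end{proof}

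The proof also shows that the type $z'*z''$ has
\begin{equation}\label{pbar}
\bar p_i=\bar p'_i+\bar p''_i+\min([\varepsilon'_i]_+,[-\varepsilon''_i]_+).
\end{equation}

\subsection{Pure types}

\begin{proposition}\label{pure}
Let $z$ be a non-zero type of dimension $x$.
\begin{itemize}
\item[(1)] If $z=z'*z''$ is a splitting, then a general $M\in\Lambda_z$ has $M_\T\in\Lambda_{z'}$ and $M_\F\in\Lambda_{z''}$. In particular the splitting is unique.
\item[(2)] The type $z$ is pure if and only if a general $M\in\Lambda_z$ lies in $\T$ or in $\F$. In that case it lies in $\T$ if $\theta(x)>0$, and in $\F$ if $\theta(x)\le0$.
\end{itemize}
\end{proposition}
\begin{proof}
We use induction on $\sum x_i$. Let $z=z'*z''$ be a splitting. By induction and Lemma \ref{fil}(3), the conditions
\begin{equation}\label{conds}
M\in\Lambda_z,\qquad M'\in\T,\qquad M/M'\in\F
\end{equation}
define a dense open subset of $\Fil(\Lambda_{z'},\Lambda_{z''})$. On it $M'=M_\T$, so it maps injectively to $\Lambda_z$. Since $\chi(z',z'')=0$, it has the same dimension as $\Lambda_z$, and the map is dominant. This proves (1), and shows that a general $M$ lies in neither $\T$ nor $\F$.

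Conversely, suppose that it is not true that a general $M\in\Lambda_z$ lies in $\T$ or $\F$. By openness, no $M\in\Lambda_z$ does. There are finitely many strata, so for some strata $\Sigma'$ and $\Sigma''$ of non-zero modules, the open subset of $\Fil(\Sigma',\Sigma'')$ defined by \eqref{conds} dominates $\Lambda_z$. Lemma \ref{fil}(1) gives
$$\chi(\Sigma',\Sigma'')\ge\nu(\Sigma')+\nu(\Sigma'').$$
Since $\Hom(\T,\F)=0$, Lemma \ref{fil}(2) gives $\chi(\Sigma',\Sigma'')\le0$. So $\Sigma'=\Lambda_{z'}$ and $\Sigma''=\Lambda_{z''}$ with $\chi(z',z'')=0$. By openness and induction, $z'$ and $z''$ are pure, and $\theta(x')>0\ge\theta(x'')$. Finally $z=z'*z''$ by Lemma \ref{fil}(3). Thus $z$ has a splitting. The last sentence of (2) is clear.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first identify $X/tX$ for general $X$. Write $z(d)=(r,p)$, and note that $\bar p_i=\hat r_i-p_i=r_i-d_i$.

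\begin{lemma}\label{reduce}
Let $O\subseteq\Lambda_{z(d)}$ be non-empty, open and $\Gl(r)$-stable. Then $X/tX$ belongs to $O$ for general $X\in R(d)$.
\end{lemma}
\begin{proof}
Let $X\in R(d)$ be arbitrary. Put $M=X/tX$ and $x=\dimv M$, and let $\rho_i$ be the rank of $b_i$ on $M$. On $X$, the map $a_i$ is injective with cokernel of dimension $d_i$. Since $tX_i=a_ib_iX_i$ and $t\wh X_i=b_ia_i\wh X_i$, the cokernels of $a_i$ and of $b_i$ are the same on $X$ as on $M$. It follows that
\begin{equation}\label{dimM}
x_i=d_i+\hat x_i-\rho_i .
\end{equation}
As $b_ia_i=0$ on $M$, we have $\rho_i\le\min(d_i,\hat x_i)$. So $x_i\ge\max(d_i,\hat x_i)$, and $x\ge r$ by induction along $Q$. If $x=r$, then $\rho=p$ and $a_i$ has rank $r_i-d_i$ on $M$, so $M$ belongs to $\Lambda_{z(d)}$.

The condition $x=r$ is open on $R(d)$, and where it holds the modules $X/tX$ form a vector bundle. Hence the condition $X/tX\in O$ is open. It remains to show that it is satisfied by some $X$.

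Let $L\in O$. The cokernel of $a_i$ on $L$ has dimension $d_i$, so $P(d)$ maps onto $L$. By Lemma \ref{count}(1), some $X\in R(d)$ maps onto $L$, and then so does $M=X/tX$. Thus $\rho\ge p$. By \eqref{dimM} and induction, $x\le r$. Therefore $M\cong L$.
\end{proof}

\begin{lemma}\label{identity}
If $z(d)=z'*z''$, then $\chi(z',z'')=\theta(x'')-q(x'')$.
\end{lemma}
\begin{proof}
It suffices to show that the $i$-th term of $\chi$ is $\varepsilon''_i(d_i-x''_i)$. We use that $x_i=p_i+\bar p_i+[\varepsilon_i]_+$ for every type.

If $d_i\le\hat r_i$, then $\varepsilon'_i=-\varepsilon''_i$ and $d_i=p_i=p'_i+p''_i+[\varepsilon''_i]_+$. The term is $\varepsilon''_i(p'_i-\bar p''_i)=\varepsilon''_i(d_i-x''_i)$.

If $d_i>\hat r_i$, then $r_i=d_i$, $\bar p_i=0$ and $\varepsilon'_i+\varepsilon''_i>0$. By \eqref{pbar} we get $\bar p'_i=\bar p''_i=0$ and $\varepsilon''_i\ge0$. The term is $\varepsilon''_i(p'_i+[\varepsilon'_i]_+)=\varepsilon''_ix'_i=\varepsilon''_i(d_i-x''_i)$.
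\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All terms of $\theta(r)=\sum(r_i-\hat r_i)d_i$ are non-negative, and the term at a first vertex of the support of $d$ is $d_i^2$. So $\theta(r)>0$. By Proposition \ref{pure}, the type $z(d)$ is pure if and only if the open set of modules in $\Lambda_{z(d)}$ lying in $\T$ is non-empty. By Lemma \ref{reduce} and \eqref{modt}, this holds if and only if a general $X\in R(d)$ lies in $\T$. Hence (i) and (iii) are equivalent by Proposition \ref{rigid}.

If $X$ has a dense orbit, then $X/tX$ lies in every set $O$ as in Lemma \ref{reduce}, so its orbit is dense. Thus (i) implies (ii). Suppose that $M\in\Lambda_{z(d)}$ has a dense orbit. By Lemma \ref{reduce}, the fixed module $M_\F$ is a quotient of a general $X$. It is then zero by Lemma \ref{count}(2), so $M\in\T$. Thus (ii) implies (iii).

Finally let $z(d)=z'*z''$ be a splitting. It is unique by Proposition \ref{pure}, and $q(\beta)=\theta(\beta)\le0$ by Lemma \ref{identity}. A general $X$ has the quotient $L=(X/tX)_\F$ of dimension vector $\beta$. By Lemma \ref{euler},
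$$\mu(d)=\ext_D(X,X)\ge\ext_D(X,L)=\hom(X,L)-\theta(\beta)\ge1-q(\beta).\qedhere$$
\end{proof}

\begin{example}
Let $Q$ have arrows $1\to3$, $2\to3$, $3\to4$, $3\to5$, and let $d=(1,1,1,1,1)$. Then $\theta(x)=x_4+x_5-x_3$ and $z(d)=((1,1,2,2,2),(0,0,1,1,1))$. We have $z(d)=z'*z''$ and $\chi(z',z'')=0$ for
$$z'=((0,0,0,1,1),0),\qquad z''=((1,1,2,1,1),(0,0,1,1,1)).$$
The module of type $z'$ lies in $\T$. In a general module $M$ of type $z''$, the maps $b_4$ and $b_5$ embed $M_4$ and $M_5$ as distinct lines in $M_3$, so $M\in\F$. Hence this is a splitting, and $R(d)$ has no dense orbit. The quotient $R(d)/R(d)^2=\Rep(Q^{op},d)$, which provides the obstruction used in \cite{JS}, does have one.
\end{example}

\section{Proof of Theorem \ref{tame}}

In this section $k=\mathbb C$ and $Q$ is Euclidean. Thus $q\ge0$, with equality exactly on $\Z\delta$, and $(\delta,-)=0$. By \eqref{stratum} and Lemma \ref{count}(2), a general $X\in R(d)$ satisfies
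\begin{equation}\label{ineq}
0\le q(\dimv L)\le\theta(L)\quad\text{for every quotient $L$ of }X/tX .
\end{equation}
If $\theta(\delta)\ne0$, then $\mu(d)=0$ by Theorem \ref{main}, and Theorem \ref{tame} holds. From now on we assume that $\theta(\delta)=0$.

We need one further result. By \cite[Theorem 1.3]{BS}, the dimension vector $\alpha$ of a stable $\Pi$-module satisfies $1-q(\alpha)>\sum_j(1-q(\alpha_j))$ whenever $\alpha$ is a sum of at least two positive roots $\alpha_j$ with $\theta(\alpha_j)=0$. So no stable $B$-module has dimension vector $n\delta$ with $n\ge2$.

Note also that for a type $z$ of dimension $\delta$, the variety $\Lambda_z$ has the same dimension as $\Gl(\delta)$. As scalars act trivially, it has no dense orbit.

\subsection{The general module}

\begin{lemma}\label{structure}
For general $X\in R(d)$ the following hold.
\begin{itemize}
\item[(1)] $X\in\Tb$, and $\Ext^1_D(X,M)=0$ for all $D$-modules $M\in\T$.
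\item[(2)] $X_\F$ is a direct sum of $\mu(d)$ pairwise non-isomorphic stable modules, each belonging to $\Lambda_z$ for some type $z$ of dimension $\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) We have $X\in\Tb$ by \eqref{ineq} and \eqref{modt}. The same argument applies to $X^*$ and $Q^{op}$. By Lemma \ref{large} for $Q^{op}$ and \eqref{dual}, it follows that $\Ext^1_D(X,W)=0$ for large $N$ and general $W\in R(Nd)$. By Lemma \ref{large} again, each $M\in\T$ is a quotient of such a $W$. So $\Ext^1_D(X,M)=0$.

(2) As $X\in\Tb$, the module $X_\F$ is semistable. Hence $tX_\F$ is a semistable quotient of $X$. Suppose it has a stable quotient $S$. Then $t=0$ on the brick $S$, so $\dimv S\in\Z\delta$ by \eqref{ineq}. This is impossible, because $tX_\F$ vanishes at the sources of $Q$. Thus $tX_\F=0$, and $X_\F=(X/tX)_\F$.

By \eqref{ineq}, all semistable quotients of $X_\F$ have dimension vectors in $\Z\delta$. So do its stable factors, which therefore have dimension vector $\delta$. By \eqref{CB} there are no extensions over $B$ between non-isomorphic factors. So $X_\F$ is a direct sum of modules each having a single stable factor $S$, possibly repeated. Each such $S$ is a quotient of $X$, so it belongs to some $\Lambda_z$ by \eqref{stratum} and Lemma \ref{count}(2).

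If $S$ were repeated, then $X$ would have a quotient which is an extension of $S$ by $S$. Now $\Lambda_z$ contains two non-isomorphic stable modules, so $\chi(z,z)\le0$ by Lemma \ref{fil}(2). Thus $\dim\Fil(\Lambda_z,\Lambda_z)\le2\delta\cdot2\delta$. The points with $M'\cong M/M'$ are not dense in this variety, because $\Lambda_z$ has no dense orbit. So the self-extensions of modules in $\Lambda_z$ form a subset of $\Rep(B,2\delta)$ of dimension less than $2\delta\cdot2\delta$. By Lemma \ref{count}(2), none of them is a quotient of $X$.

Hence $X_\F$ is a direct sum of pairwise non-isomorphic stable modules. By (1) and Lemma \ref{euler}, their number is
$$\hom(X_\F,X_\F)=\hom(X,X_\F)=\ext_D(X,X_\F)=\ext_D(X,X)=\mu(d).\qedhere$$
\end{proof}

Since $X_\F=(X/tX)_\F$, this shows that $\beta=\mu(d)\delta$ when $\mu(d)>0$.

\subsection{Pencils}
For a type $z$ of dimension $\delta$ put $c_z=\min_{\gamma\in\Gamma_z}\theta(\gamma)$. Then $\Lambda_z$ contains a stable module if and only if $c_z>0$. The next lemma concerns only $B$-modules, and holds for any $d\in\Z^{Q_0}$ with $\theta(\delta)=0$.

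\begin{lemma}\label{pencil}
Suppose that $c_z>0$. There are bricks $K$ and $E$ over $B$ with $\Hom(K,E)=\Hom(E,K)=0$ and $\ext_B(E,K)=2$, which have the following properties.
\begin{itemize}
\item[(1)] $\theta(E)=c_z=-\theta(K)$. Non-zero quotients of $E$ have $\theta\ge c_z$, and non-zero submodules of $K$ have $\theta\le-c_z$.
\item[(2)] The middle terms $S_\xi$, for $\xi\in\mathbb P\Ext^1_B(E,K)$, are semistable and pairwise non-isomorphic. All but finitely many are stable and belong to $\Lambda_z$. A general module in $\Lambda_z$ is isomorphic to one of them.
\end{itemize}
\end{lemma}
\begin{proof}
Perturb $\theta$ to a real linear form $\eta$ which vanishes on $\delta$ and is injective on the integer vectors $x\ne\delta$ with $0\le x\le\delta$. If the perturbation is small, then the minimum $c$ of $\eta$ on $\Gamma_z$ is positive, and is attained at a unique $\gamma$, which has $\theta(\gamma)=c_z$.

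Let $S\in\Lambda_z$ be general, hence stable, and choose an exact sequence
$$0\to K\to S\to E\to0$$
with $\dimv E=\gamma$. Then (1) holds, and $\Hom(E,K)=0$ because $S$ is a brick. Non-zero proper submodules of $S$ have $\eta\le-c$, with equality only in dimension $\delta-\gamma$.

Let $L$ be such a submodule. If it is not a brick, replace it by the kernel and the image of a non-zero non-invertible endomorphism, and repeat. In this way $\dimv L$ becomes a sum of dimension vectors of bricks contained in $L$. Each of these has $\eta\le-c$. Each also has $q=1$, since $q\le1$ for a brick by \eqref{CB}. The dual statement holds for quotients. In particular $K$ and $E$ are bricks, and $q(\gamma)=1$.

Suppose that $g:K\to E$ is non-zero, with kernel $L$, image $I$ and cokernel $F$. Then $\eta(L)=-c-\eta(I)$ and $\eta(F)=c-\eta(I)$. So $L\ne0$ implies $\eta(I)\ge0$, and $F\ne0$ implies $\eta(I)\le0$. As $\eta(I)\ne0$, one of $L$ and $F$ is zero. If $F=0$, then $\dimv L=\delta-2\gamma$ has $q=4$ and $\eta=-2c$. By the previous paragraph it is a sum of exactly two vectors, both equal to $\delta-\gamma$, which is absurd. Dually, $L=0$ would give $2\gamma-\delta=2\gamma$. Thus $\Hom(K,E)=0$, and $\ext_B(E,K)\le2$ by \eqref{CB}.

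By \eqref{stratum}, the orbit of a brick with $q=1$ is dense in a stratum. So there are only finitely many possibilities for $(K,E)$, and one pair serves for general $S$. Since $\Lambda_z$ has no dense orbit, $\ext_B(E,K)=2$.

As $K$ and $E$ are orthogonal bricks, the extensions of powers of $E$ by powers of $K$ form a category equivalent to the representations of the Kronecker quiver (see \cite{Rin}). So the $S_\xi$ are pairwise non-isomorphic. By (1), a submodule of $S_\xi$ with $\theta>0$ would map isomorphically onto $E$ and split the extension. So $S_\xi$ is semistable. Finally, being stable and belonging to $\Lambda_z$ are non-empty open conditions on $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}(1)]
Let $X$ be general and let $c_z>0$. By Lemma \ref{structure} it suffices to show that exactly $c_z$ of the stable summands of $X_\F$ belong to $\Lambda_z$. By Lemmas \ref{pencil}(2) and \ref{count}(2), these are precisely the summands of the form $S_\xi$.

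Lemmas \ref{structure}(1) and \ref{pencil}(1) give $\Ext^1_D(X,E)=0$ and $\Hom(X,K)=0$. So the connecting map
$$\partial_\xi:\Hom(X,E)\to\Ext^1_D(X,K)$$
is a square matrix of size $c_z$, linear in $\xi$. Its kernel is $\Hom(X,S_\xi)=\Hom(X_\F,S_\xi)$. This has dimension one if $S_\xi$ is a summand of $X_\F$, and is zero otherwise. Hence $\det\partial_\xi$ is a non-zero binary form of degree $c_z$, and we must show that its zeros are simple.

Let $\xi$ be a zero, and extend it to a basis $\xi,\xi'$ of $\Ext^1_B(E,K)$. Let $\tilde S$ be the extension of $E^2$ by $K^2$ with class $\left(\begin{smallmatrix}\xi&\xi'\\0&\xi\end{smallmatrix}\right)$. By the equivalence with Kronecker representations, it is a non-split self-extension of $S_\xi$. Therefore
$$\ker\begin{pmatrix}\partial_\xi&\partial_{\xi'}\\0&\partial_\xi\end{pmatrix}\cong\Hom(X,\tilde S)=\Hom(X_\F,\tilde S)$$
has dimension one. So $\partial_{\xi'}$ does not map the line $\ker\partial_\xi$ into the image of $\partial_\xi$. This says that the zero is simple.
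\end{proof}

\subsection{Generic equivalence}

\begin{proof}[Proof of Theorem \ref{tame}(2)]
Let $m=\mu(d)$. We show that both spaces are generically equivalent to $k^m$ with the trivial group.

For each $z$ with $c_z>0$, take $K_z,E_z$ as in Lemma \ref{pencil} and a basis $\xi_z,\xi'_z$ of $\Ext^1_B(E_z,K_z)$. Identify $k^m$ with the space of tuples $y=(g_z)$ of monic polynomials with $\deg g_z=c_z$. Let $L_y$ be the direct sum over $z$ of the extensions of $E_z^{c_z}$ by $K_z^{c_z}$ with classes
$$1\otimes\xi_z+C(g_z)\otimes\xi'_z,$$
where $C(g_z)$ is the companion matrix.

Let $Y_0\subseteq k^m$ be the dense open set where each $g_z$ has distinct roots $\lambda$, and the modules $S_{\xi_z+\lambda\xi'_z}$ are stable and belong to $\Lambda_z$. For $y\in Y_0$, the module $L_y$ is the direct sum of these, and its isomorphism class determines $y$. A general $X$ has no quotient $S_{\xi'_z}$, so by the preceding proof $X_\F\cong L_y$ for some $y\in Y_0$. Let $R_0\subseteq R(d)$ be a dense open set on which this holds and the orbits have codimension $m$.

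Consider the triples $(y,\varphi,X)$ with $y\in Y_0$, $X\in R(d)$ and $\varphi:X\to L_y$ surjective. As in Lemma \ref{count}(1), they form an affine bundle over an open subset of a vector bundle on $Y_0$. So there is a local section through any given triple, and we choose one with $X\in R_0$. We obtain a morphism $\sigma$ from a dense open subset of $Y_0$ to $R_0$ such that $\sigma(y)$ maps onto $L_y$. Then $\sigma(y)_\F\cong L_y$ by dimension, so the $\sigma(y)$ lie in distinct orbits. Lemma \ref{section} now applies to $R(d)$.

A general representation of $Q$ of dimension vector $\delta$ is simple regular, and its proper subrepresentations are preprojective \cite{DR}. It is therefore stable for the form $-\langle-,\delta\rangle$. Apply Lemma \ref{pencil} to this form and the type $(\delta,0)$. Companion matrices of size $m$ then give a family of pairwise non-isomorphic points of $\Rep(Q,m\delta)$, parametrised by a dense open subset of $k^m$. Their endomorphism rings have dimension $m$, so their orbits have codimension $m$. Thus Lemma \ref{section} applies to $\Rep(Q,m\delta)$ as well.
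\end{proof}

\section{Proof of Theorem \ref{wild}}

Let $Q$ and $d$ be as in Theorem \ref{wild}. By Lemma \ref{invariant}, the theorem follows from the next two lemmas.

\begin{lemma}
We have $\mu(d)=4$.
\end{lemma}
\begin{proof}
Here $P(d)=A$, so $\mu(d)$ is the general, and hence the least, value of $\dim J/[A,f]$ for $f\in J=\rad A$. The numbers of paths of length $0,1,2,3$ are $4,5,6,3$. The commutator with $f$ induces a map $A/J^2\to J/J^3$ from a space of dimension $9$ to one of dimension $11$. For $f\notin J^2$, its kernel contains the independent elements $1$ and $f$. So $\mu(d)\ge4$.

Call the arrows $\alpha$, $\beta_1,\beta_2,\beta_3$ and $\gamma$, and take $f=\alpha+\beta_1+\gamma$. The commutator with $f$ preserves the decomposition $A=A_1\oplus A_2\oplus A_3$, where $A_1$ is the path algebra on $\alpha,\beta_1,\gamma$, and $A_j$ has basis $\beta_j$, $\beta_j\alpha$, $\gamma\beta_j$, $\gamma\beta_j\alpha$ for $j=2,3$. Since $f$ is a regular nilpotent element of the triangular matrix algebra $A_1$, we have $[A_1,f]=\rad A_1$. For $j=2,3$, the space $[A_j,f]$ has basis $\gamma\beta_j-\beta_j\alpha$, $\gamma\beta_j\alpha$. So $\dim J/[A,f]=4$.
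\end{proof}

\begin{lemma}
For no orientation $Q'$ of the graph of $Q$, and no $c$, does a general orbit in $\Rep(Q',c)$ have codimension $4$.
\end{lemma}
\begin{proof}
By Kac's canonical decomposition \cite{Kac,Sch}, a general $M\in\Rep(Q',c)$ is a direct sum of bricks $M_j$, whose dimension vectors $\alpha_j$ are roots, with $\Ext^1(M_i,M_j)=0$ for $i\ne j$. Thus $(\alpha_i,\alpha_j)\ge0$ for $i\ne j$, and the orbit of $M$ has codimension $\sum_j(1-q(\alpha_j))$. Only imaginary roots contribute to this sum, so we may assume that $\alpha_1$ is imaginary.

The Weyl group preserves the symmetric form and the set of positive imaginary roots. Applying one of its elements to all $\alpha_j$, we may assume that $\alpha_1=(x,u,v,y)$ pairs non-positively with each simple root $e_i$, that is,
$$2x\le u,\qquad2u\le x+3v,\qquad2v\le3u+y,\qquad2y\le v .$$
Every positive imaginary root is non-zero at the vertices $2$ and $3$, since its support is not a union of Dynkin graphs. If $\alpha_j$ were imaginary for some $j\ne1$, we would get
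$$(\alpha_1,\alpha_j)\le(\alpha_1,e_2)+(\alpha_1,e_3)=-x-u-v-y<0 .$$
So $\alpha_1$ is the only imaginary summand, and the codimension is
$$1-q(\alpha_1)=1+u^2+(v-u)(2u-v)+x(u-x)+y(v-y).$$
By the symmetry of the graph we may assume that $u\le v$. The inequalities above give $v\le2u$, so all terms on the right are non-negative. If $u\ge2$, the codimension is at least $5$. If $u=1$, then $x=0$ and $v\le2$, and the codimension is $2+y(v-y)\le3$.
\end{proof}

\end{document}
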